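\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definitions}{Definitions}

\newcommand{\sG}{\mathsf{G}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\hS}{\widehat{\mathsf{S}}}
\newcommand{\Tw}{\mathsf{T}_w}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\extn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\cone}{\mathsf{cone}}
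\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Simple-minded systems in $\Tw$ via cohomology]{Simple-minded systems in
categories generated by a spherical object, via cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Coelho Sim\~oes' classification of simple-minded
systems in the triangulated category generated by a spherical object of negative
dimension, and of their characterisation by functorial finiteness. The key point
is that an arc without an overarc determines a cohomological degree which the
configuration cannot reach. Neither Ptolemy arcs nor fountains are needed.
\end{abstract}

\maketitle

\section*{Introduction}

Simple-minded systems \cite{KL} and Riedtmann configurations \cite{Riedtmann}
are two ways of axiomatising the simple modules in the stable category of a
selfinjective algebra. Both are orthogonal collections of objects. The first must
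generate the category under extensions, whereas the second need only detect
non-zero objects. For each integer $w\leq -1$, both have versions adapted to
$w$-Calabi-Yau categories \cite{CS15,CS17}.

The difference between them is visible in the category $\Tw$ generated by a
$w$-spherical object. Its indecomposable objects are modelled by arcs of the
$\infty$-gon \cite{HJ,CS15}, and its $w$-Riedtmann configurations are certain
maximal sets of noncrossing arcs \cite{CS15}. The purpose of this note is to give
a simpler proof of the following theorem of Coelho Sim\~oes \cite{CS17}.

\begin{introtheorem}[see Theorem \ref{thm:class} and Corollary
\ref{cor:main}]\label{thm:A}
For $w\leq -1$, the following properties of a $w$-Riedtmann configuration $\sS$
in $\Tw$ are equivalent:
\begin{enumerate}
\item $\sS$ is a $w$-simple-minded system;
\item each arc of $\sS$ has an overarc in $\sS$;
\item the extension closure $\extn{\sS}$ is functorially finite in $\Tw$.
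\end{enumerate}
\end{introtheorem}

We also recover the three more precise results from which it is deduced in
\cite{CS17}, namely Theorems 2.2 and 3.8 and Corollary 3.11 of that paper.

The original proof rests on two theorems of Coelho Sim\~oes and Pauksztello
\cite{CSP16}: the description of arbitrary extension closures in $\Tw$ by Ptolemy
arcs, and the fountain criterion for functorial finiteness. Given these,
$(1)\Rightarrow(2)$ is a simultaneous induction through seven configurations of
arcs, and $(2)\Rightarrow(3)$ is a further case analysis and induction. The same
authors later proved $(1)\Leftrightarrow(3)$ in any Hom-finite Krull-Schmidt
triangulated category, using minimal approximations
\cite[Proposition 2.13]{CSP20}. That result does not involve arcs, so the
simplest earlier route to Theorem~\ref{thm:A} known to us still passes through
the Ptolemy theorem and the original proof of $(1)\Leftrightarrow(2)$.

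We use none of these results. The only fact about $\Tw$ that we quote is its
standard description by dg modules over $\kk[T]$ (Proposition \ref{prop:model}).
Call an integer $p$ a \emph{cut} if no arc of $\sS$ passes over the edge from $p$
to $p+1$. Condition (2) says that there are no cuts. If $p$ is a cut, then $H^p$
vanishes on $\sS,\Sigma^{-1}\sS,\ldots,\Sigma^{w+1}\sS$, so these objects do not
generate $\Tw$. This is the whole proof of $(1)\Rightarrow(2)$. If $p$ is not a
cut, then dividing a single arc into three pieces shows that they generate the
one-dimensional module in degree $p$. Finally, generation yields approximations by
a short formal argument, and a cut yields an explicit object with no left
approximation.

Several ingredients are borrowed, although we prove all of them here. The lemmas
of Section \ref{sec:def} come from \cite{HJY,CS15}. The idea of reducing to arcs
of minimum length and shifting arcs until they touch is that of
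\cite[Lemma 2.5]{CS17}, and the chain of adjacent arcs in Lemma \ref{lem:nonff}
appears in the proof of \cite[Theorem 3.8]{CS17}. Lemma \ref{lem:dugas} is an
argument of Dugas \cite[Lemma 2.6 and Theorem 3.3]{Dugas}, run under a weaker
hypothesis; its consequence for $w$-simple-minded systems is
\cite[Corollary 2.12]{CSP20}. Cohomology is used in \cite{CSP16} to compute the
middle terms of extensions. Our contribution is to read condition (2) directly in
cohomology, and to arrange the remaining steps so that extensions never have to be
classified.

\section{Definitions and preliminary results}\label{sec:def}

Throughout, $\kk$ is an algebraically closed field, $w\leq -1$ and $m:=|w|$.
\emph{All congruences are modulo $m+1$.} Subcategories are full and closed under
isomorphisms, and $\Ext^i(x,y):=\Hom(x,\Sigma^i y)$. Results in
\cite{CS15,CS17,CSP20,Dugas,HJY} are numbered as in the arXiv versions.

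\subsection{The category}
Let $\Tw$ be the $\kk$-linear, algebraic, idempotent complete triangulated
category generated by a $w$-spherical object. It is unique up to triangle
equivalence \cite[Theorem 2.1]{KYZ}. Let $A=\kk[T]$ be the dg algebra with zero
differential and with $T$ in cohomological degree $m+1$.

\begin{proposition}[{\cite[Remark 1.1, Lemma 1.3 and Proposition
1.7]{HJY}}]\label{prop:model}
The category $\Tw$ is the thick subcategory of the derived category
$\mathsf{D}(A)$ generated by $A/(T)$. It is Krull-Schmidt, and its indecomposable
objects are the $\Sigma^i A/(T^r)$ with $i\in\bZ$ and $r\geq 1$.
\end{proposition}

\subsection{The configurations}
We write $\sX*\sY$ for the class of objects $z$ that fit in a triangle
$x\to z\to y\to\Sigma x$ with $x\in\sX$ and $y\in\sY$. The operation $*$ is
associative, so the extension closure of $\sX$ is
$\extn{\sX}=\bigcup_{n\geq 0}\sX^{*n}$, where $\sX^{*0}=\{0\}$. Recall that the
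objects on which a (co)homological functor vanishes are closed under extensions
and direct summands.

\begin{definitions}[\cite{CS15,CS17}]
Let $\sS$ be a set of indecomposable objects of $\Tw$, and put
\[
\hS:=\sS\cup\Sigma^{-1}\sS\cup\cdots\cup\Sigma^{-(m-1)}\sS .
\]
\begin{enumerate}
\item $\sS$ is \emph{$w$-orthogonal} if, for all $s,s'\in\sS$, we have
$\dim\Hom(s,s')=\delta_{ss'}$ and $\Ext^{-k}(s,s')=0$ for $0<k<m$.
\item $\sS$ is a \emph{$w$-simple-minded system} if it is $w$-orthogonal and the
closure of $\hS$ under extensions and direct summands is $\Tw$.
\item $\sS$ is a \emph{$w$-Riedtmann configuration} if it is $w$-orthogonal and
each $z\neq 0$ satisfies $\Hom(z,\hS)\neq 0$ and $\Hom(\Sigma^{m-1}\hS,z)\neq 0$.
\item $\sS$ is a \emph{$w$-Hom configuration} if it consists of exactly those
indecomposable objects $x$ such that $\Ext^{-k}(\sS,x)=0$ for $0<k<m$ and
$\Ext^{-k}(\sS\setminus\{x\},x)=0$ for $k=0,m$.
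\end{enumerate}
\end{definitions}

\subsection{Arcs as intervals}
An \emph{(admissible) arc} is a pair of integers $(t,u)$ with $t>u$ and
$t+1\equiv u$. We record it as the interval $[u,t]=\{u,u+1,\ldots,t\}$. Thus arcs
are the intervals whose cardinality is a positive multiple of $m+1$.

Let $P_u\simeq\Sigma^{-u}A$ be the free $A$-module on a generator of degree $u$.
For $v\geq u$ with $v\equiv u$, its part in degrees $\geq v$ is a copy of $P_v$.
We identify the arc $[u,t]$ with the object $P_u/P_{t+1}$, and an empty interval
$[u,u-1]$ with $0$. By Proposition \ref{prop:model}, this is a bijection between
arcs and indecomposable objects. It is the one used in \cite{CS15,CS17}. We have
\begin{equation}\label{eq:H}
\Sigma^{-k}[u,t]=[u+k,t+k],\qquad
H^n[u,t]=\begin{cases}
\kk & \text{if } u\leq n\leq t-m \text{ and } n\equiv u,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
For $u\leq v\leq t+1$ with $v\equiv u$, the inclusions
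$P_{t+1}\subseteq P_v\subseteq P_u$ give a triangle
\begin{equation}\label{eq:tri}
[v,t]\longrightarrow[u,t]\longrightarrow[u,v-1]\longrightarrow\Sigma[v,t].
\end{equation}
In particular, \emph{an interval which is a disjoint union of arcs lies in the
extension closure of those arcs}.

Two distinct arcs $[u,t]$ and $[u',t']$ \emph{cross} if $u'\leq u\leq t'\leq t$
or $u\leq u'\leq t\leq t'$. This includes the case of a common endpoint. If they
do not cross, then either they are disjoint or one lies in the interior of the
other, where the \emph{interior} of $[u,t]$ is $[u+1,t-1]$.

\begin{definitions}
Let $\sS$ be a noncrossing set of arcs.
\begin{enumerate}
\item An \emph{overarc} of an arc or of a vertex is an arc of $\sS$ which
contains it in its interior.
\item The \emph{inner-isolated vertices} of $a\in\sS$ are the vertices in the
interior of $a$ which lie in no smaller arc of $\sS$. The \emph{outer-isolated
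vertices} are those which lie in no arc of $\sS$.
\item An integer $p$ is a \emph{cut} of $\sS$ if no arc of $\sS$ contains both
$p$ and $p+1$.
\end{enumerate}
\end{definitions}

The interior of $a\in\sS$ is partitioned by the inner-isolated vertices of $a$
and the maximal arcs of $\sS$ in that interior. We call these arcs the
\emph{children} of $a$.

\begin{remark}\label{rem:cut}
A non-empty noncrossing set has no cuts if and only if each of its arcs has an
overarc. Indeed, an arc of the set containing $t$ and $t+1$ must be an overarc of
any member $[u,t]$. Conversely, an infinite chain of successive overarcs exhausts
$\bZ$.
\end{remark}

\subsection{Morphisms and noncrossing sets}
The three lemmas below are known; see \cite[Proposition 2.2]{HJY},
\cite[Lemmas 2.3 and 3.1--3.3]{CS15} and \cite[Lemma 2.1]{CS17}. We include short
proofs, the first of which follows \cite{HJY}.

\begin{lemma}\label{lem:hom}
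Let $x=[u,t]$ and $y=[u',t']$ be arcs, and let $0\leq k\leq m$. Then
$\Ext^{-k}(x,y)$ is one-dimensional if
\begin{itemize}
\item[(a)] $u'\leq u\leq t'\leq t$ and $k\equiv u-u'$, or
\item[(b)] $u\leq u'\leq t\leq t'$ and $k\equiv t-u'$,
\end{itemize}
and it is zero otherwise.
\end{lemma}

\begin{proof}
The triangle $P_{t+1}\to P_u\to x\to P_t$ gives an exact sequence
\[
H^{u-1-k}(y)\xrightarrow{\ \beta\ }H^{t-k}(y)\longrightarrow\Ext^{-k}(x,y)
\longrightarrow H^{u-k}(y)\xrightarrow{\ \alpha\ }H^{t+1-k}(y).
\]
Up to sign, $\alpha$ and $\beta$ are multiplication by a power of $T$, so each is
bijective when its source and target are both non-zero. By \eqref{eq:H}, we have
$H^{n-k}(y)\neq0$ if and only if $n\in[u',t']$ and $k\equiv n-u'$. Hence $\alpha$
has a non-zero kernel exactly in case (a), and $\beta$ has a non-zero cokernel
exactly in case (b). The two cases exclude each other, since $t\not\equiv u$.
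\end{proof}

\begin{lemma}\label{lem:nc}
The $w$-orthogonal sets are the noncrossing sets, and the $w$-Hom configurations
are the maximal noncrossing sets. All $w$-Riedtmann configurations and all
$w$-simple-minded systems are $w$-Hom configurations.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:hom}, a single arc is $w$-orthogonal, and distinct arcs $x,y$
cross if and only if $\Ext^{-k}(x,y)\neq0$ for some $0\leq k\leq m$. This
describes the $w$-Hom configurations and shows that noncrossing sets are
$w$-orthogonal. If $x$ and $y$ cross, we may assume that they satisfy (a) for some
$0\leq k\leq m$. Then $m-k\equiv t'-u$, so $\Ext^{-k}(x,y)$ and
$\Ext^{-(m-k)}(y,x)$ are both non-zero. One of $k$ and $m-k$ is less than $m$, so
$\{x,y\}$ is not $w$-orthogonal.

Finally, if an arc $x\notin\sS$ crosses no arc of $\sS$, then $\Hom(x,\hS)=0$.
For a $w$-Riedtmann configuration this is excluded by definition, and for a
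$w$-simple-minded system it would force $\Hom(x,x)=0$.
\end{proof}

\begin{lemma}\label{lem:count}
A maximal noncrossing set $\sS$ has at most $m$ outer-isolated vertices, and each
of its arcs has exactly $m-1$ inner-isolated vertices.
\end{lemma}

\begin{proof}
Let $V$ be the set of outer-isolated vertices, or the set of inner-isolated
vertices of an arc $[u,t]\in\sS$. The vertices between two successive elements
$v<v'$ of $V$ form a disjoint union of arcs, so $v'\equiv v+1$. If
$v_0<\cdots<v_m$ were successive elements of $V$, then $[v_0,v_m]$ would be an arc
outside $\sS$. It would cross no arc of $\sS$, because an arc of $\sS$ which meets
$V$ contains all of $V$ in its interior. Hence $|V|\leq m$. In the inner case we
also have $|V|\equiv t-u-1\equiv m-1$, so $|V|=m-1$.
\end{proof}

\section{Classification of $w$-simple-minded systems via cuts}

This section proves the following classification, which is
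\cite[Theorem 2.2]{CS17}. There is one lemma for the integers which are cuts and
one for those which are not.

\begin{theorem}\label{thm:class}
A non-empty set $\sS$ of arcs is a $w$-simple-minded system in $\Tw$ if and only
if
\begin{enumerate}
\item it is noncrossing,
\item each of its arcs has exactly $m-1$ inner-isolated vertices, and
\item each of its arcs has an overarc.
\end{enumerate}
In this case $\extn{\hS}=\Tw$, without taking direct summands.
\end{theorem}

\begin{lemma}\label{lem:cut}
If $p$ is a cut of $\sS$, then $H^p$ vanishes on $\hS$.
\end{lemma}

\begin{proof}
Let $[u,t]\in\sS$ and $0\leq k<m$. If $H^p[u+k,t+k]\neq0$, then
$u+k\leq p\leq t+k-m$ by \eqref{eq:H}. Thus $u\leq p<t$, and $p$ is not a cut.
\end{proof}

\begin{lemma}\label{lem:noncut}
Suppose $\sS$ satisfies conditions (1) and (2) of Theorem \ref{thm:class}. If $p$
is not a cut of $\sS$, then $[p,p+m]\in\extn{\hS}$.
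\end{lemma}

\begin{proof}
Let $a=[u,t]$ be the smallest arc of $\sS$ containing $p$ and $p+1$. No child of
$a$ contains both, so each child lies in $[u+1,p]$ or in $[p+1,t-1]$. Suppose the
first of these intervals contains $i$ inner-isolated vertices of $a$. Then
$0\leq i\leq m-1$, and the second contains $m-1-i$.

We slide the children to the right so as to close up these vertices. Given a child
$c$, let $j$ be the number of inner-isolated vertices of $a$ between $c$ and
$p+\frac12$. Move $c$ by $j$ steps if $c\subseteq[u+1,p]$, and by $m-1-j$ steps if
$c\subseteq[p+1,t-1]$. Each child moves by between $0$ and $m-1$ steps, so the new
arcs lie in $\hS$. The two groups of new arcs partition the (possibly empty)
intervals
\[
l:=[u+i+1,\,p]\qquad\text{and}\qquad r:=[p+m,\,t+i-1],
\]
respectively. Hence $l,r\in\extn{\hS}$. Now divide the arc $\Sigma^{-i}a\in\hS$
into three pieces:
\[
\Sigma^{-i}a=[u+i,t+i]=
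\underbrace{[u+i,\,p-1]}_{\Sigma l}\ \sqcup\ [p,\,p+m]\ \sqcup\
\underbrace{[p+m+1,\,t+i]}_{\Sigma^{-1}r}.
\]
After rotation, the corresponding triangles \eqref{eq:tri} read
\[
l\to[p,t+i]\to\Sigma^{-i}a\to\Sigma l
\qquad\text{and}\qquad
[p,t+i]\to[p,p+m]\to r\to\Sigma[p,t+i].
\]
Therefore $[p,p+m]\in l*\Sigma^{-i}a*r\subseteq\extn{\hS}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
A $w$-simple-minded system satisfies (1) and (2) by Lemmas \ref{lem:nc} and
\ref{lem:count}. If it had a cut $p$, then $H^p$ would vanish on all of $\Tw$ by
Lemma \ref{lem:cut}, whereas $H^p[p,p+m]=\kk$. So (3) holds by Remark
\ref{rem:cut}.

Conversely, assume (1)--(3). Then $\sS$ is $w$-orthogonal and has no cuts. By
Lemma \ref{lem:noncut}, $\extn{\hS}$ contains $[p,p+m]$ for every $p$. Each arc is
a disjoint union of arcs of this form, and each object is a finite direct sum of
arcs. Hence $\extn{\hS}=\Tw$.
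\end{proof}

\begin{example}
Let $w=-2$, and let $a=[0,8]$ have children $[1,3]$ and $[5,7]$ and
inner-isolated vertex $4$. For $p=3$ and $p=4$, the proof of Lemma
\ref{lem:noncut} gives
\[
[3,5]\in[1,3]*[0,8]*[5,7]\qquad\text{and}\qquad[4,6]\in[2,4]*[1,9]*[6,8].
\]
\end{example}

\begin{remark}
An arc $x$ is the disjoint union of the arcs $[p,p+m]$ with $H^p(x)\neq0$. The two
lemmas therefore determine what an arbitrary $w$-Hom configuration $\sS$
generates:
\[
\extn{\hS}=\{z\in\Tw\mid H^p(z)=0\text{ for every cut $p$ of }\sS\}.
\]
\end{remark}

\section{Functorial finiteness of extension closures}

Let $\sY$ be a subcategory. A morphism $a\to z$ with $a\in\sY$ is a \emph{right
$\sY$-approximation} if all morphisms from objects of $\sY$ to $z$ factor through
it. If each $z$ has one, then $\sY$ is \emph{contravariantly finite}. Reversing
arrows defines \emph{left approximations} and \emph{covariantly finite}
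subcategories, and \emph{functorially finite} means that both conditions hold. Our
aim is the following result, which is \cite[Theorem 3.8]{CS17}.

\begin{theorem}\label{thm:ff}
Let $\sX$ be a $w$-orthogonal set in $\Tw$ with finitely many outer-isolated
vertices. Then $\extn{\sX}$ is functorially finite if and only if each arc of
$\sX$ has an overarc in $\sX$.
\end{theorem}

Each direction needs one lemma. The first holds in any triangulated category, and
its proof is that of Dugas \cite[Lemma 2.6 and Theorem 3.3]{Dugas}.

\begin{lemma}\label{lem:dugas}
Let $\sX$ and $\sG$ be sets of objects such that $\extn{\sG}$ is the whole
category. If every non-zero morphism from an object of $\sX$ to an object of $\sG$
is invertible, then $\extn{\sX}$ is contravariantly finite.
\end{lemma}

\begin{proof}
Let $f\colon x\to z$ be non-zero, with $x\in\sX$ and $z\in\sG^{*n}$; in particular
$n\geq1$. We show by induction on $n$ that $\cone(f)\in\sG^{*(n-1)}$. Choose a
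triangle $z'\to z\xrightarrow{h}g\to\Sigma z'$ with $z'\in\sG^{*(n-1)}$ and
$g\in\sG$. If $hf\neq0$, then $hf$ is invertible, and so $\cone(f)\simeq z'$. If
$hf=0$, then $f$ lifts to a non-zero map $f'\colon x\to z'$. The octahedral axiom
and the induction hypothesis then give
$\cone(f)\in\cone(f')*g\subseteq\sG^{*(n-1)}$.

Put $\sX^\perp=\{b\mid\Hom(\sX,b)=0\}$. We have shown that each object of
$\sG^{*n}$ lies in $\sX^\perp$ or in $\sX*\sG^{*(n-1)}$. By iteration, each object
$z$ fits in a triangle $a\to z\to b\to\Sigma a$ with $a\in\extn{\sX}$ and
$b\in\sX^\perp$. Since $\Hom(\extn{\sX},b)=0$, the map $a\to z$ is a right
$\extn{\sX}$-approximation.
\end{proof}

\begin{lemma}\label{lem:nonff}
Let $\sX$ be a noncrossing set with finitely many outer-isolated vertices. If
$\sX$ has a cut, then $\extn{\sX}$ is not covariantly finite.
\end{lemma}

\begin{proof}
If $p$ is a cut, then either $p+1$ is outer-isolated, and so is a cut, or $p+1$ is
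the left end of an arc of $\sX$ with no overarc, whose right end is a cut. Moving
past the last outer-isolated vertex, if there is one, we find cuts
$p=p_0<p_1<\cdots$ with $[p_{n-1}+1,p_n]\in\sX$ for all $n\geq1$. Put
\[
z:=[p+1-m,\,p+1]\qquad\text{and}\qquad y_n:=[p+1,\,p_n]\quad(n\geq1).
\]
Then $y_n\in\extn{\sX}$ by \eqref{eq:tri}, and $\Hom(z,y_n)\neq0$ by Lemma
\ref{lem:hom}(b).

On the other hand, if $x=[u,t]\in\sX$ and $p_n>t$, then $\Hom(x,y_n)=0$. Indeed,
case (a) of Lemma \ref{lem:hom} requires $p_n\leq t$. Case (b) requires
$u\leq p+1\leq t$ and $t\equiv p+1$. As $p$ is a cut, this would give
$u=p+1\equiv t$, which is impossible.

Any $a\in\extn{\sX}$ is built from finitely many arcs of $\sX$, so
$\Hom(a,y_n)=0$ for large $n$. A non-zero map $z\to y_n$ then does not factor
through $a$. Thus $z$ has no left $\extn{\sX}$-approximation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ff}]
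The set $\sX$ is noncrossing by Lemma \ref{lem:nc}, and it is non-empty by
hypothesis. If some arc has no overarc, then there is a cut by Remark
\ref{rem:cut}, and Lemma \ref{lem:nonff} applies.

Otherwise $\sX$ has no cuts. Extend it to a maximal noncrossing set $\sS$, which
has no cuts either. By Remark \ref{rem:cut}, Lemma \ref{lem:count} and Theorem
\ref{thm:class}, we have $\extn{\hS}=\Tw$, and hence also
$\extn{\Sigma^{m-1}\hS}=\Tw$. As $\sS$ is $w$-orthogonal, all non-zero morphisms
from $\sX$ to $\hS$, and from $\Sigma^{m-1}\hS$ to $\sX$, are invertible. Now
apply Lemma \ref{lem:dugas} with $\sG=\hS$, and its dual with
$\sG=\Sigma^{m-1}\hS$.
\end{proof}

\begin{corollary}\label{cor:main}
The three conditions of Theorem \ref{thm:A} are equivalent for every $w$-Hom
configuration $\sS$ in $\Tw$, and in particular for every $w$-Riedtmann
configuration.
\end{corollary}

\begin{proof}
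By Lemmas \ref{lem:nc} and \ref{lem:count}, $\sS$ is non-empty and noncrossing,
each of its arcs has $m-1$ inner-isolated vertices, and it has finitely many
outer-isolated vertices. Theorem \ref{thm:class} now gives
$(1)\Leftrightarrow(2)$, and Theorem \ref{thm:ff} gives $(2)\Leftrightarrow(3)$.
\end{proof}

\end{document}
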